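\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

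\title[Quantum vertex algebras and semi-infinite flags]{On quantum vertex algebras of FRT-type and semi-infinite flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate quantum vertex algebras of Zamolodchikov--Faddeev type and of FRT-type with every family of Kirillov--Reshetikhin modules of an untwisted quantum affine algebra, and we compute their classical limits and characters. The characters are given by the fermionic formula. The fundamental modules yield a quantization of the homogeneous coordinate ring of the semi-infinite flag variety in every Lie type. We also determine the structure of the type $A$ algebras of Bagnoli, Butorac and Ko\v{z}i\'c. Their vertex operators are regular, and in the elliptic case all products of generators vanish unless the $R$-matrix is renormalized.
\end{abstract}

\maketitle

\section{Introduction}

Etingof and Kazhdan \cite{EK} defined {\em quantum vertex algebras} by weakening locality to {\em $\Sc$-locality}, that is, commutativity up to an $R$-matrix. Bagnoli and Ko\v{z}i\'c \cite{BK} posed the problem of finding examples in which $\Sc$-locality is the {\em FRT-relation} \cite{FRT}, and they constructed such an algebra $V(R)$ for the Yang $R$-matrix. Bagnoli, Butorac and Ko\v{z}i\'c \cite{BBK} extended the construction to the trigonometric $R$-matrix of type $A$ and to the eight-vertex $R$-matrix. In each case, $V(R)$ is the topologically free $\CC[[h]]$-algebra generated by the coefficients of a matrix power series $L^+(u)$ such that
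\begin{equation}\label{frt}
R_{21}(v-u)\,L_1^+(u)\,L_2^+(v)=L_2^+(v)\,L_1^+(u)\,R^*(u-v).
\end{equation}
The series $L^+(u)$ is regular, while the $h$-expansion of the $R$-matrix has poles of unbounded order at $u=v$. Therefore \eqref{frt} is more than a commutation rule. It forces further relations, which become visible only after division by powers of $h$. The papers \cite{BK,BBK} do not determine these relations, so they leave open the size of $V(R)$ and its classical limit. They also treat only the vector representation in type $A$.

In this paper, we solve the problem for all simple Lie algebras $\g$ and all {\em Kirillov--Reshetikhin (KR) modules} $V_c$. The basic object is the {\em Zamolodchikov--Faddeev algebra} $Z(R)$, generated by the coefficients of $V_c$-valued power series $\Phi_c(u)$ such that
\begin{equation}\label{zf}
\Phi_c(u)_1\,\Phi_d(v)_2=R^{c,d}(u-v)\,\Phi_d(v)_2\,\Phi_c(u)_1 .
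\end{equation}
The relation \eqref{frt} is the special case of \eqref{zf} given by a tensor product of two $R$-matrices. In Section \ref{sec2}, we identify the dual of $Z(R)$ with the space of regular solutions of the $R$-matrix exchange equations. In Section \ref{sec3}, we define a quantum vertex algebra $V(R,R')$ for any pair of unitary $R$-matrices, and we give a criterion for it to be a Segre product of two Zamolodchikov--Faddeev algebras.

Section \ref{sec4} contains the main result, Theorem \ref{main}. For the normalized trigonometric $R$-matrices of KR modules, the relations hidden in \eqref{zf} turn out to be exactly the equations of a highest weight orbit of the group $G[[t]]$. The character of $Z(R)$ is the Kirillov--Reshetikhin fermionic formula. For the fundamental modules we obtain
$$
Z(R)/hZ(R)\;\cong\;\bigoplus_{\lambda\ \mathrm{dominant}}\WW(\lambda)^*,
$$
where $\WW(\lambda)$ is the global Weyl module. Thus, in every Lie type, the exchange relation alone presents a quantization of the homogeneous coordinate ring of the {\em semi-infinite flag variety}. The corresponding algebra of FRT-type is its Segre square. The proof rests on Theorem \ref{exchange}, which states that all regular solutions of the exchange equations are generated by the highest weight vector, including at $q=1$ and at coinciding spectral parameters.

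In Section \ref{sec5}, we return to the algebras of \cite{BK,BBK}. In the rational and trigonometric case, they quantize either the arc space of matrices of rank at most one or a Feigin--Stoyanovsky type subspace. Their vertex operators have no singular part, contrary to what is stated in \cite[Sect.~4]{BK}. In the elliptic case, we prove that $L_1^+(u)L_2^+(v)=0$. Hence the quantum determinant of \cite[Sect.~7]{BBK} is zero and every elliptic FRT-operator squares to zero. Removing a scalar factor from the $R$-matrix repairs the construction.

The closest earlier work is the following. Quantum vertex algebras of Zamolodchikov--Faddeev type were studied by Karel and Li \cite{KL}. For the Yang $R$-matrix, the polynomial solutions of the exchange equations were described by Gorbounov, Rim\'anyi, Tarasov and Varchenko \cite{GRTV}, and Lauve \cite{La} defined a Yangian flag algebra in type $A$. Quantum analogues of global Weyl modules are the extremal weight modules of Kashiwara \cite{Kas} and Beck and Nakajima \cite{BN}. Naoi \cite{N} showed that a cyclic tensor product of KR modules with fixed spectral parameters degenerates to the fusion product. We rely on his presentation of the fusion product, on his idea of reducing to rank one, and on the cyclicity theorem of Chari \cite{C}. The commutative algebras which arise as our classical limits were studied by Kato \cite{Kato}, Feigin and Makedonskyi \cite{FMa}, and Dumanski and Feigin \cite{DF}.

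\section{Preliminaries}\label{sec2}

In this section, we set up a notation for products of $R$-matrices and describe the dual of a Zamolodchikov--Faddeev algebra. Tensor products of $\CC[[h]]$-modules are $h$-adically completed.

\subsection{$R$-systems}

Let $\Cc$ be a set, whose elements we call colors, and let $V_c$, $c\in\Cc$, be finite-dimensional complex vector spaces. Fix a finitely supported tuple $\n=(n_c)$ of nonnegative integers with sum $n$. Give the labels $1,\dots,n$ colors $c_1,\dots,c_n$, so that the color $c$ occurs $n_c$ times. Let $\Sy$ be the group of color preserving permutations of the labels, and put
$$
O=\CC[[u_1,\dots,u_n,h]],\qquad \Lambda=V_{c_1}\ot\dots\ot V_{c_n}\ot O .
$$
Given matrices $R^{c,d}(u)$ acting on $V_c\ot V_d$ with entries in $\CC((u))[[h]]$, we write $R_{ab}$ for $R^{c_a,c_b}(u_a-u_b)$ acting on the tensor factors $a,b$. Identities among such matrices are read over the domain $\CC[[u_1,\dots,u_n]][(u_a-u_b)^{-1}:a\neq b][[h]]$, which contains $O$.

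\begin{defn}
The family $R=(R^{c,d})$ is an {\em $R$-system} if, for all choices of colors,
\begin{equation}\label{ybe}
R_{12}\equiv 1 \bmod h,\qquad R_{12}R_{21}=1,\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
\end{defn}

An {\em ordering} is a word in which each label occurs once. The last two identities in \eqref{ybe} are the Coxeter relations. Hence there are unique matrices $R(w,w')$, indexed by pairs of orderings, such that
$$
R(w,w')R(w',w'')=R(w,w''),\qquad R(\dots ab\dots,\ \dots ba\dots)=R_{ab}.
$$
The matrix $R(w,w')$ is a product in which $R_{ab}$ occurs once for each pair such that $a$ precedes $b$ in $w$ and follows it in $w'$. For disjoint words $A,B$, put $R_{A,B}=R(AB,BA)$. Then
\begin{equation}\label{blocks}
\begin{gathered}
R_{A,B}R_{B,A}=1,\qquad R_{A,BC}=R_{A,B}R_{A,C},\qquad R_{AB,C}=R_{B,C}R_{A,C},\\
R_{A,B}R_{A,C}R_{B,C}=R_{B,C}R_{A,C}R_{A,B}.
\end{gathered}
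\end{equation}
If $A'$ is obtained from $A$ by replacing a subword $ab$ with $ba$, then
\begin{equation}\label{swap}
R_{A,B}R_{ab}=R_{ab}R_{A',B},\qquad R_{B,A}R_{ab}=R_{ab}R_{B,A'} .
\end{equation}

\subsection{Zamolodchikov--Faddeev algebra}

Let $T$ be the $h$-adic completion of the free algebra on the coefficients of the components of $V_c$-valued power series $\Phi_c(u)$, $c\in\Cc$. Let $J\subset T$ be the ideal generated by the coefficients of the relation \eqref{zf}, expanded in nonnegative powers of $v$. Define $Z(R)$ as the quotient of $T$ by the common kernel of all $\CC[[h]]$-linear functionals which vanish on $J$. This is the largest topologically free quotient of $T$ in which \eqref{zf} holds. Any linear map from $T$ to a topologically free module which vanishes on $J$ factors through $Z(R)$.

Denote by $Z(R)_\n$ the component of degree $n_c$ in each $\Phi_c$. For a word $A$, let $\Phi_A$ be the ordered product of the series $\Phi_{c_a}(u_a)$, $a\in A$, the $a$-th one being placed in the tensor factor $a$. Then $\Phi_w=R(w,w')\Phi_{w'}$. This motivates the module of regular solutions of the {\em exchange equations},
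\begin{equation}\label{Mdef}
\Mh(R)=\Big\{F=(F_w)\in\bigoplus_w\Lambda\ :\ F_w=R(w,w')F_{w'}\text{ for all }w,w'\Big\}.
\end{equation}
The group $\Sy$ acts on it by permuting the tensor factors, the variables and the letters of the orderings simultaneously. Put $M(R)=\Mh(R)^{\Sy}$ and $\pi_w(F)=F_w$. We suppress $\n$ in this notation.

\begin{lem}\label{dual}
\begin{enumerate}
\item Each $\pi_w$ is injective on $\Mh(R)$. It induces an embedding of $\Mh(R)/h\Mh(R)$, and of $M(R)/hM(R)$, into $\Lambda/h\Lambda$, which does not depend on $w$.
\item The map $\lambda\mapsto(\lambda(\Phi_w))_w$ is an isomorphism $\Hom(Z(R)_\n,\CC[[h]])\to M(R)$.
\item The algebra $Z(R)/hZ(R)$ is commutative. Its relations of degree $\n$ form the annihilator of $M(R)/hM(R)\subset\Lambda/h\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrices $R(w,w')$ are invertible and congruent to $1$ modulo $h$. Hence $F_w$ determines $F$, and all components of $F$ agree modulo $h$. If one of them is divisible by $h$, then $F/h$ is again a solution. This proves (1).

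The group $\Sy$ acts freely on the orderings, and its orbits are the words in the colors. So a functional on $T_\n$ is the same as an $\Sy$-invariant family $(F_w)$. It vanishes on $J$ if and only if the equations in \eqref{Mdef} hold, which proves (2). Finally, $Z(R)_\n$ is topologically free, so $M(R)/hM(R)$ is the full linear dual of $Z(R)_\n/hZ(R)_\n$. Together with \eqref{zf} modulo $h$, this gives (3).
\end{proof}

\section{Quantum vertex algebra $V(R,R')$}\label{sec3}

In this section, we associate a quantum vertex algebra with a pair of $R$-systems and relate it to the two factors. We use the definition in \cite[Sect.~1.4.1]{EK}; see also \cite[Def.~4.1]{BK}.

\subsection{Construction}

Let $R$ and $R'$ be $R$-systems on spaces $V_c$ and $V'_c$, with the same set of colors. Then $R\ot R'$ is an $R$-system on the spaces $V_c\ot V_c'$. Put $V(R,R')=Z(R\ot R')$ and denote its generating series by $L_c(u)$. If we regard $L_c(u)$ as a matrix, that is, as an element of $\Hom((V'_c)^*,V_c)$, the defining relation becomes \eqref{frt} with $R^*$ equal to the transpose of $R'$.

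The next theorem and its proof follow \cite[Thm.~4.2]{BK}. Write $\Sigma_{A,B}=R_{A,B}(R'_{A,B})^{-1}$.

\begin{thm}\label{qva}
There is a unique quantum vertex algebra structure on $V(R,R')$, with the unit as the vacuum vector, such that
\begin{equation}\label{YS}
Y(L_A,z)L_B=R_{A,B}^{-1}\,L_{AB},\qquad \Sc(z)(L_A\ot L_B)=\Sigma_{A,B}\,L_A\ot L_B .
\end{equation}
Here $u_a$ is replaced by $z+u_a$, for $a\in A$, in $L_{AB}$, $R_{A,B}$ and $\Sigma_{A,B}$.
\end{thm}

\begin{proof}
By \eqref{swap}, the right-hand sides in \eqref{YS} respect the defining relations in each argument. So both maps are well-defined. The vacuum axioms are clear. The translation operator acts on $L_A$ as $\sum_{a\in A}\partial/\partial u_a$, which gives the shift condition. The unitarity and the Yang--Baxter equation for $\Sc$ follow from \eqref{blocks}. The hexagon identity amounts to
$R_{A,B}^{-1}\Sigma_{AB,C}=\Sigma_{A,C}\Sigma_{B,C}R_{A,B}^{-1}$,
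which follows from \eqref{blocks} as well.

Next, with the evident shifts of the variables, we have
\begin{align}
Y(L_A,z_1)Y(L_B,z_2)L_C&=R_{B,C}^{-1}R_{A,C}^{-1}R_{A,B}^{-1}L_{ABC},\label{e1}\\
Y(Y(L_A,z_0)L_B,z_2)L_C&=R_{A,B}^{-1}R_{A,C}^{-1}R_{B,C}^{-1}L_{ABC},\label{e2}\\
Y(L_B,z_2)Y(L_A,z_1)L_C&=R_{A,C}^{-1}R_{B,C}^{-1}(R'_{A,B})^{-1}L_{ABC}.\label{e3}
\end{align}
Fix a power of $h$ and a coefficient in the variables $u_a$. By \eqref{blocks}, the expression \eqref{e1} with $z_1=z_0+z_2$ differs from \eqref{e2} only in the expansion of $R_{A,C}^{-1}$. The difference is annihilated by a power of $z_0+z_2$, which is the weak associativity. Similarly, $\Sigma_{A,B}$ times \eqref{e1} differs from \eqref{e3} only in the expansion of $(R'_{A,B})^{-1}$. The difference is annihilated by a power of $z_1-z_2$ which does not depend on $C$. This is the $\Sc$-locality.
\end{proof}

If $R$ is the trivial system on one-dimensional spaces, the theorem makes $Z(R')$ itself a quantum vertex algebra. In all cases, the classical limit is the commutative algebra of Lemma \ref{dual}, with the derivation $\sum_a\partial/\partial u_a$. The algebra $V(R)$ of \cite{BK,BBK}, for unitary $R$ and $R^*$, is $V(R,(R^*)^t)$, with the same vertex operator map and braiding.

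\subsection{Segre products}

We shall repeatedly use that a free module $N$ of finite rank over the factorial ring $O$ is the intersection of its localizations $N_\p$ at the prime ideals of height one.

\begin{defn}
An ordering $w$ is {\em adapted} to $R$ at a prime $\p$ if $\pi_w\colon\Mh(R)_\p\to\Lambda_\p$ is surjective. The pair $(R,R')$ is {\em concordant} if, for every $\n$, the $O$-modules $\Mh(R)$ and $\Mh(R')$ are free and, at every prime of height one, some ordering is adapted to both $R$ and $R'$.
\end{defn}

For a character $\chi\colon\Sy\to\{\pm1\}$, let $M^\chi(R)$ be the $\chi$-isotypic part of $\Mh(R)$.

\begin{thm}\label{segre}
Let $(R,R')$ be concordant.
\begin{enumerate}
\item We have $\Mh(R\ot R')=\Mh(R)\ot_O\Mh(R')$.
\item If $\Mh(R)=O\ot_{O^\Sy}M^\chi(R)$ and $\Mh(R')=O\ot_{O^\Sy}M^\chi(R')$, then
$$M(R\ot R')=M^\chi(R)\ot_{O^\Sy}M^\chi(R').$$
\item The series $Y(x,z)y$ has no negative powers of $z$ for any $x,y\in V(R,R')$.
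\end{enumerate}
\end{thm}

\begin{proof}
The free module $N=\Mh(R)\ot_O\Mh(R')$ maps to $\Mh(R\ot R')$ by $F\ot F'\mapsto(F_w\ot F'_w)_w$. Let $w$ be adapted to both systems at a prime $\p$ of height one. The composite
$$N_\p\to\Mh(R\ot R')_\p\xrightarrow{\ \pi_w\ }(\Lambda\ot_O\Lambda')_\p$$
is bijective and its second map is injective. Hence the first map is bijective. As $N=\bigcap_\p N_\p$, we obtain (1). Taking $\Sy$-invariants gives (2).

Let $\lambda$ be a functional on $V(R,R')$. By (1), it corresponds in the degree of $L_{AB}$ to a finite sum $\sum_k F^k\ot F'^k$. Therefore
$$
\lambda\big(R_{A,B}^{-1}L_{AB}\big)=\sum_k R_{A,B}^{-1}F^k_{AB}\ot F'^k_{AB}=\sum_k F^k_{BA}\ot F'^k_{AB}.
$$
This is a power series, and it remains one after the shift by $z$. Since the functionals separate points, (3) follows.
\end{proof}

\begin{rem}
Concordance cannot be omitted. If $R'=(R^t)^{-1}$, the identity matrix solves the exchange equations for $R\ot R'$. The corresponding functional sends $Y(L_c(u),z)L_d(v)$ to $R^{c,d}(z+u-v)^{-1}$, which is singular whenever $R$ has a pole.
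\end{rem}

\section{On $Z(R)$ and $V(R,R)$ for Kirillov--Reshetikhin modules}\label{sec4}

In this section, $\g$ is an arbitrary simple Lie algebra and $G$ is the corresponding simply connected group. We recall the required facts in Subsection \ref{sub41}, state the main theorem in Subsection \ref{sub42} and prove it in Subsection \ref{sub43}.

\subsection{Kirillov--Reshetikhin modules}\label{sub41}

We follow the conventions of \cite[Sect.~2]{N}. Let $U_q$ be the quantum loop algebra of $\g$ over $\CC(q)$, with the Drinfeld generators $x^\pm_{i,k}$, $H_{i,m}$, $K_i^{\pm1}$. Let $\mathcal A\subset\CC(q)$ be the local ring at $q=1$, and let $U$ be the $\mathcal A$-subalgebra generated by the $x^\pm_{i,k}$ and $K_i^{\pm1}$. It contains the $H_{i,m}$ and it is stable under the coproduct. Setting $q=K_i=1$ turns it into $U(\g[s^{\pm1}])$, with $x^-_{i,k}\mapsto f_is^k$ and $H_{i,m}\mapsto h_is^m$. We have
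\begin{equation}\label{comm}
[H_{i,m},x^-_{i,k}]=-\tfrac{[2m]_{q_i}}{m}\,x^-_{i,k+m}.
\end{equation}
By \cite{Da}, modulo terms whose second tensor factor has strictly positive weight,
\begin{equation}\label{cop}
\Delta(H_{i,m})\equiv H_{i,m}\ot1+1\ot H_{i,m},\qquad \Delta(x^+_{i,k})\equiv x^+_{i,k}\ot1 .
\end{equation}
The second congruence follows from the first one by commuting $x^+_{i,0}$ with $H_{i,\pm1}$.

Let $\Cc$ be any set of pairs $c=(i,\ell)$, where $i$ is a node of the Dynkin diagram and $\ell\geqslant1$. The KR module $W_c(z)$ is the simple module with highest monomial $Y_{i,z}Y_{i,zq_i^{-2}}\cdots Y_{i,zq_i^{2-2\ell}}$, in the language of $q$-characters \cite{FR}. Let $v_c$ be its highest weight vector. We use three known properties.
\begin{enumerate}
\item[(K1)] For $r>0$, the weight space $\ell\omega_i-r\alpha_j$ of $W_c(z)$ is zero unless $j=i$ and $r\leqslant\ell$. In that case it is one-dimensional, and the eigenvalue of $H_{i,m}$ on it differs from that on $v_c$ by $-\frac{[2m]_{q_i}}{m}\sum_{k=1}^r(zb_{c,k})^m$, where $b_{c,1},\dots,b_{c,\ell}\in q^\ZZ$ are fixed. This is the $\mathfrak{sl}_2$ formula for $q$-characters \cite{FR}.
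\item[(K2)] Every monomial of $W_c(z)$ other than the highest one contains a factor $Y_{j,zq^k}^{-1}$ with $k>0$. This is the right-negativity \cite[Lemma 4.4]{H}.
\item[(K3)] The left and right duals of a KR module are KR modules \cite{FMu}.
\end{enumerate}

The $\mathcal A$-module $Uv_c\subset W_c(1)$ is a lattice. Its reduction $V_c$ at $q=1$ is the graded KR module over $\g[t]$, where $t=s-1$. For colors $c_a=(i_a,\ell_a)$, put $\mu=\sum_a\ell_a\omega_{i_a}$ and $D=\prod_a\dim V_{c_a}$. Let $\mathcal F_\n$ be the Feigin--Loktev fusion product \cite{FL} of $V_{c_1},\dots,V_{c_n}$. It is a graded $\g[t]$-module of dimension $D$. By Naoi's theorem \cite[Thm.~B]{N}, it is generated by a vector $v$ with the defining relations $\mathfrak n_+[t]v=0$, $(xt^k)v=\delta_{k0}\mu(x)v$ for $x\in\mathfrak h$, and
\begin{equation}\label{naoi}
\sum_{k_1+\dots+k_r=m}(f_it^{k_1})\cdots(f_it^{k_r})\,v=0\qquad\text{whenever}\quad m+r>\sum_{a:\,i_a=i}\min(r,\ell_a).
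\end{equation}
By \cite{AK,DK}, the graded multiplicities of simple $\g$-modules in $\mathcal F_\n$ are given by the fermionic formula of \cite{HKOTY}. For $n=1$, the relations \eqref{naoi} reduce to $(f_jt^k)v=0$ for $k>0$ and $f_j^{\mu(h_j)+1}v=0$. These do not depend on the local coordinate at $s=1$. Hence $V_c$ is also graded with respect to $t=\log s$.

Set $q=e^{h/2}$. By choosing a weight basis of $Uv_c$ which contains $v_c$, identify $\CC[[h]]\ot_{\mathcal A}Uv_c$ with $V_c[[h]]$. For an ordering $w$, let $\Lambda_w$ be $\Lambda$ with the $O$-linear action of $U$ on the tensor product of the modules $W_{c_a}(e^{u_a})$, the coproduct being taken in the order $w$. Write $v=v_{c_1}\ot\dots\ot v_{c_n}$. For $n=2$, the {\em normalized $R$-matrix} $R^{c_1,c_2}(u_1-u_2)$ is the unique intertwiner $\Lambda_{21}\to\Lambda_{12}$ over the fraction field which fixes $v$. It is rational in $q$ and $e^{u_1-u_2}$, is unitary, and satisfies the Yang--Baxter equation. Lemma \ref{generic} below shows that these matrices form an $R$-system, which we denote by $R$.

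\subsection{Main theorem}\label{sub42}

Write $\CC[u]=\CC[u_1,\dots,u_n]$ and use the coordinate $t=\log s$. Modulo $h$, the action on $\Lambda_w$ comes from the graded action of $\g[t]$ on $V_{c_1}\ot\dots\ot V_{c_n}\ot\CC[u]$ given by
\begin{equation}\label{act}
xt^k\mapsto\sum_{a=1}^n\big(x(t+u_a)^k\big)^{(a)}.
\end{equation}
Consider the graded submodule
$$
\FF_\n=\CC[u]^\Sy\cdot U(\g[t])\,v .
$$
For $n=1$, the formula \eqref{act} defines an action of $G[[t]]$ on $V_c[[u]]$. Put
$$
X_\Cc=\big\{(\sigma_c\cdot gv_c)_{c\in\Cc}\ :\ g\in G[[t]],\ \sigma_c\in\CC[[u]]\big\}\subset\prod_{c\in\Cc}V_c[[u]] .
$$
Below, $^*$ denotes the graded dual, $\qq$ records the degree, and $(\qq)_k=\prod_{j=1}^k(1-\qq^j)$.

\begin{thm}\label{main}
Let $\g$ be a simple Lie algebra and let $R$ be the system of normalized $R$-matrices of any family $\Cc$ of KR modules.
\begin{enumerate}
\item The classical limit of the quantum vertex algebra $Z(R)$ is $\bigoplus_\n\FF_\n^*$. It is the algebra of polynomial functions on $X_\Cc$, and in particular it is a domain.
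\item The module $\FF_\n$ is free over $\CC[u]^\Sy$, and its fiber at the origin is the fusion product $\mathcal F_\n$. Hence
$$
\ch\big(Z(R)_\n/hZ(R)_\n\big)^*=\frac{\ch_\qq\mathcal F_\n}{\prod_c(\qq)_{n_c}},
$$
where the numerator is given by the fermionic formula.
\item The pair $(R,R)$ is concordant. The classical limit of the quantum vertex algebra of FRT-type $V(R,R)$ is
$$\bigoplus_\n\big(\FF_\n\ot_{\CC[u]^\Sy}\FF_\n\big)^*.$$
It is the subalgebra of $(Z(R)/hZ(R))^{\ot2}$ generated by the coefficients of the series $\Phi_c(u)\ot\Phi_c(u)$.
\end{enumerate}
\end{thm}

\begin{kor}\label{flags}
Let $\Cc$ be the family of fundamental modules. Then $Z(R)$ quantizes the homogeneous coordinate ring $\bigoplus_\lambda\WW(\lambda)^*$ of the semi-infinite flag variety of $G$.
\end{kor}

\begin{proof}
Here $V_{(i,1)}$ is the local Weyl module, and $V_{(i,1)}[u]$ is the global Weyl module $\WW(\omega_i)$. The element $h_it^k$ acts on $v$ by the $k$-th power sum of the variables of color $(i,1)$. Therefore $\FF_\n=U(\g[t])v$ is the Cartan component of $\WW(\omega_{i_1})\ot\dots\ot\WW(\omega_{i_n})$. By Kato \cite{Kato}, this component is $\WW(\mu)$, and the direct sum of the duals is the homogeneous coordinate ring; see also \cite[Sect.~1]{DF}.
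\end{proof}

Theorem \ref{main} will be deduced from a statement about $R$-matrices alone. Let $\vv\in\bigoplus_w\Lambda_w$ be the vector all of whose components equal $v$. Put $\WW=O\cdot U\vv$.

\begin{thm}\label{exchange}
We have $\Mh(R)=\WW$. This $O$-module is free of rank $D$, and at every prime of height one some ordering is adapted to $R$.
\end{thm}

\subsection{Proof of Theorems \ref{main} and \ref{exchange}}\label{sub43}

\begin{lem}\label{generic}
For every $w$, the localization of $\Lambda_w$ at the prime $(h)$ is generated by $v$. The normalized $R$-matrices form an $R$-system, and $\WW$ is a submodule of $\Mh(R)$ of rank $D$.
\end{lem}

\begin{proof}
Over the residue field of $(h)$, the module $\Lambda_w$ is a tensor product of cyclic modules over the loop algebra, and it does not depend on $w$. The $a$-th factor is annihilated by $\g\ot(s-e^{u_a})^N$ for large $N$, and the points $e^{u_a}$ are distinct. By the Chinese remainder theorem the tensor product is generated by $v$. Nakayama's lemma gives the first assertion.

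An intertwiner which fixes $v$ therefore preserves the localized lattices and reduces to the identity. So $R^{c,d}(u)$ has entries in $\CC((u))[[h]]$ and is congruent to $1$ modulo $h$. Finally, $\Mh(R)$ contains $\vv$ and is stable under $U$, and $\pi_w$ embeds $\WW$ into $\Lambda_w$ with an image of full rank.
\end{proof}

The next lemma is the key step. Let $\m$ be the maximal ideal of $O$.

\begin{lem}\label{fiber}
The $\g[t]$-module $\WW/\m\WW$, where $t=s-1$, is a quotient of $\mathcal F_\n$.
\end{lem}

\begin{proof}
The quotient is a finite-dimensional $\g[s^{\pm1}]$-module generated by the image $\bar v$ of $\vv$. This vector is annihilated by $\mathfrak n_+[s^{\pm1}]$. By \eqref{cop}, the element $H_{i,m}$ acts on $v\in\Lambda_w$ by a scalar $\theta_{i,m}\in O$ which does not depend on $w$, and $\theta_{i,m}\equiv\mu(h_i)$ modulo $\m$. So the module is a highest weight module supported at $s=1$. It is annihilated by $\g\ot(s-1)^N$ for large $N$, and hence it is generated by $\bar v$ over $\g[t]$. It remains to verify \eqref{naoi}.

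Fix $i$ and $r$, and define an $O$-linear map
$$
\xi\colon O[y_1,\dots,y_r]\to\WW,\qquad y_1^{k_1}\cdots y_r^{k_r}\mapsto x^-_{i,k_1}\cdots x^-_{i,k_r}\vv .
$$
The operators $p_m=-\frac{m}{[2m]_{q_i}}(H_{i,m}-\theta_{i,m})$, $m\geqslant1$, commute. By \eqref{comm},
$$p_m\,\xi(g)=\xi\big((y_1^m+\dots+y_r^m)g\big).$$
If $g$ is symmetric, we write it as a polynomial $\gamma$ in the power sums and obtain
\begin{equation}\label{gam}
\xi(g)=\gamma(p_1,p_2,\dots)\,\xi(1).
\end{equation}

Each component of $\xi(1)$ lies in the weight space $\mu-r\alpha_i$ of some $\Lambda_w$. By (K1), this weight space has a basis indexed by the tuples $\mathbf r=(r_a)$, where $a$ runs over the labels with $i_a=i$, such that $0\leqslant r_a\leqslant\ell_a$ and $\sum_a r_a=r$. By \eqref{cop} and (K1), the operators $p_m$ are simultaneously triangular in this basis. Their diagonal entries are the power sums of the collections
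$$
E_{\mathbf r}=\{e^{u_a}b_{c_a,k}\ :\ i_a=i,\ 1\leqslant k\leqslant r_a\}.
$$
These collections are pairwise different, so the joint spectrum is simple. Hence the $p_m$ are simultaneously diagonalizable over the fraction field of $O$. By \eqref{gam}, we conclude that $\xi(g)=0$ for every symmetric polynomial $g$ which vanishes at all $E_{\mathbf r}$.

Now put
$$
Q(\zeta)=\prod_{a:\,i_a=i}\ \prod_{k=1}^{\min(r,\ell_a)}\big(\zeta-e^{u_a}b_{c_a,k}\big),\qquad d=\deg Q .
$$
For $j\geqslant0$, let $g_j$ be the coefficient of $\zeta^{-1}$ in the expansion at infinity of
$$
\frac{(\zeta-1)^j\,Q(\zeta)}{(\zeta-y_1)\cdots(\zeta-y_r)} .
$$
It is a symmetric polynomial in $y_1,\dots,y_r$ with coefficients in $O$. At $E_{\mathbf r}$ the denominator divides $Q$, so $g_j$ vanishes there. Thus $\xi(g_j)=0$. Modulo $\m$ we have $Q=(\zeta-1)^d$, and $g_j$ becomes the complete symmetric polynomial of degree $d+j-r+1$ in $y_1-1,\dots,y_r-1$. Therefore $\xi(g_j)=0$ reduces to \eqref{naoi} with $m=d+j-r+1$. As $j$ varies, these are all the required relations.
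\end{proof}

The following lemma is due to Chari \cite{C} for parameters in $\CC(q)$. We need it over a larger field, so we include the standard argument with $q$-characters.

\begin{lem}\label{cyclic}
Let $\kappa$ be a field containing $\CC(q)$ and let $z_1,\dots,z_n\in\kappa^\times$. In a suitable order, the tensor product of the modules $W_{c_a}(z_a)$ is generated by $v$.
\end{lem}

\begin{proof}
The modules are defined over $\mathbb Q(q,z_1,\dots,z_n)$, which embeds in $\CC$. So we may assume that the $z_a$ are complex numbers and $q$ is a transcendental complex number. Number the factors so that $z_a/z_b\notin q^{\ZZ_{>0}}$ for $a<b$. We claim that, in $X=W_{c_1}(z_1)\ot\dots\ot W_{c_n}(z_n)$, every vector annihilated by all $x^+_{i,k}$ is a multiple of $v$.

Write $X=X'\ot W_{c_n}(z_n)$ and assume the claim for $X'$, with highest weight vector $v'$. It suffices to consider a vector $x\neq0$ as in the claim which is a weight vector and a joint eigenvector of the $H_{i,m}$. Decompose $x$ by the weight of the last tensor factor, and take a nonzero component $x_0$ for which this weight is minimal. By \eqref{cop}, it is annihilated by all $x^+_{i,k}\ot1$, so $x_0=v'\ot y$. Again by \eqref{cop}, the monomial of $x$ is the highest monomial of $X'$ times the monomial of $y$. It is dominant, because $x$ generates a finite-dimensional highest weight module. If $y$ is not a highest weight vector, then by (K2) its monomial contains some $Y_{j,z_nq^k}^{-1}$ with $k>0$. By the choice of the numbering, this factor cannot be cancelled. Hence $y$ has the highest weight, and so does $x$. This proves the claim.

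Thus every nonzero submodule of $X$ contains $v$. So $X^*$ is generated by its lowest weight vector, and therefore also by its highest weight vector. By (K3), we can apply this argument to the family whose duals are the given modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
By Lemma \ref{fiber} and Nakayama's lemma, $\WW$ is generated by $D$ elements. It has rank $D$ by Lemma \ref{generic}, so it is free.

Let $\p$ be a prime of height one. There is an ordering $w$ with $\pi_w(\WW_\p)=\Lambda_\p$. For $\p=(h)$, this is Lemma \ref{generic}. Otherwise the residue field of $\p$ contains $\CC(q)$, and we use Lemma \ref{cyclic} and Nakayama's lemma. This ordering is adapted to $R$. As $\pi_w$ is injective on $\Mh(R)$, we get $\Mh(R)_\p=\WW_\p$. Hence $\Mh(R)\subset\bigcap_\p\WW_\p=\WW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Sy$ commutes with $U$ and fixes $\vv$. Averaging over $\Sy$ in Theorem \ref{exchange} gives
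\begin{equation}\label{Mgen}
M(R)=O^\Sy\cdot U\vv .
\end{equation}
Since $O$ is free over the local ring $O^\Sy$, the direct summand $M(R)$ of $\WW$ is free over $O^\Sy$. Its rank is $D$ by Galois descent. The map $O\ot_{O^\Sy}M(R)\to\WW$ is a surjection of free modules of equal rank, so
\begin{equation}\label{desc}
\Mh(R)=O\ot_{O^\Sy}M(R).
\end{equation}

Both $\CC[s^{\pm1}]$ and $\CC[\log s]$ are dense in the completed local ring at $s=1$, and finitely generated submodules of $\Lambda/h\Lambda$ are closed. Hence \eqref{Mgen} and Lemma \ref{dual} show that $M(R)/hM(R)$ is the completion of the graded module $\FF_\n$. In particular, $\FF_\n$ is free over $\CC[u]^\Sy$, and $Z(R)_\n/hZ(R)_\n=\FF_\n^*$.

By \eqref{desc}, the fiber of $\FF_\n$ at the origin is $\WW/\m\WW$. By Lemma \ref{fiber} and the dimension count, this is $\mathcal F_\n$ for the coordinate $t=s-1$. A cyclic graded module is isomorphic to the associated graded module of its descending filtration by the order in $t$, and the latter is the same for $t=s-1$ and $t=\log s$. So the fiber is $\mathcal F_\n$ as a graded module. This proves (2).

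To finish (1), we argue as in \cite{DF}. The set $X_\Cc$ is stable under rescaling each factor, so its ideal is homogeneous. A polynomial of degree $\n$ vanishes on $X_\Cc$ if and only if it annihilates all vectors $\prod_a\sigma_{c_a}(u_a)\cdot gv$. The products $\prod_a\sigma_{c_a}(u_a)$ span a dense subspace of $\CC[[u]]^\Sy$, and $G[[t]]$ is connected. So the closed span of these vectors is the completion of $\FF_\n$, and Lemma \ref{dual}(3) applies. The algebra is a domain because $X_\Cc$ is the image of an irreducible scheme.

Finally, $(R,R)$ is concordant by Theorem \ref{exchange}. By \eqref{desc} and Theorem \ref{segre}, we have $M(R\ot R)=M(R)\ot_{O^\Sy}M(R)$. Its reduction modulo $h$ is spanned by the products $F\ot F'$ with $F,F'\in M(R)/hM(R)$. The annihilator of these products consists of the relations satisfied by the series $\Phi_c(u)\ot\Phi_c(u)$. Now (3) follows from Lemma \ref{dual}.
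\end{proof}

\section{On the algebras $V(R)$ in type $A$}\label{sec5}

In this section, there is a single color and the underlying space is $\CC^N$. Subsection \ref{sub51} treats the rational, trigonometric and elliptic $R$-matrices together. Subsection \ref{sub52} concerns the elliptic normalization used in \cite{BBK}.

\subsection{$R$-matrices with one pole}\label{sub51}

Let $\eta$ be a nonzero complex multiple of $h$, let $\ep=\pm1$, and let $P$ be the permutation operator. We say that an $R$-system has {\em type} $(\eta,\ep)$ if $(u+\eta)R(u)$ has entries in $\CC[[u,h]]$ and $R(0)=\ep P$. Transposition preserves the type. The matrices $R^\pm(u)=(u-hP)/(u\mp h)$ of \cite{BK} have type $(\mp h,\pm1)$. The trigonometric $R$-matrix of \cite[Sect.~2.1]{BBK} has type $(h,-1)$.

Let $\psi_i(u)$ and $\psi_j'(u)$, $1\leqslant i,j\leqslant N$, be power series whose coefficients are free commuting variables if $\ep=1$, and free anticommuting variables if $\ep=-1$.

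\begin{thm}\label{typeA}
Let $R$ and $R'$ both have type $(\eta,\ep)$. Then $(R,R')$ is concordant, so all vertex operators of $V(R,R')$ are regular. The classical limit of $V(R,R')$ is the algebra generated by the coefficients of the series $\psi_i(u)\psi'_j(u)$. Its component of degree $n$ has the character
\begin{equation}\label{charA}
(\qq)_n\sum_{|\mathbf m|=|\mathbf m'|=n}\ \prod_{i=1}^N\frac{\qq^{\frac{1-\ep}{2}\left(\binom{m_i}{2}+\binom{m'_i}{2}\right)}\,x_i^{m_i}y_i^{m'_i}}{(\qq)_{m_i}(\qq)_{m'_i}} .
\end{equation}
Here the coefficient of $u^k$ in $\psi_i(u)\psi'_j(u)$ has weight $\qq^kx_iy_j$.
\end{thm}

\begin{proof}
For an ordering $w$, let $\kappa_w$ be the product of $u_a-u_b+\eta$ over all pairs such that $b$ precedes $a$ in $w$. It clears the poles of every $R(w',w)$. So for each $f\in\Lambda$ there is a solution $F^{w,f}\in\Mh(R)$ with $w$-component $\kappa_wf$. A prime $\p$ of height one contains at most one of the forms $u_a-u_b+\eta$. Choose $w$ with $\kappa_w\notin\p$. Then $w$ is adapted at $\p$ to every system of type $(\eta,\ep)$.

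Twist the action of $\Sy=\Sy_n$ by the character $\chi$ which equals $\ep$ on transpositions, and denote the new action by a dot. Let $\tau=(a\,b)$ and $F\in\Mh(R)$. If $a$ and $b$ are adjacent in $w$, the exchange equation and $R(0)=\ep P$ show that $(F-\tau\cdot F)_w$ vanishes at $u_a=u_b$. The matrices $R(w',w)$ are regular at the prime $(u_a-u_b)$, so all components vanish there. Hence $(F-\tau\cdot F)/(u_a-u_b)$ belongs to $\Mh(R)$.

Thus $\Mh(R)$ is a module over the nil-Hecke algebra, which is $\End_{O^\Sy}(O)$; see, e.g., \cite[Sect.~3.1]{Ro}. Morita equivalence gives
\begin{equation}\label{morita}
\Mh(R)=O\ot_{O^\Sy}M^\chi(R).
\end{equation}
Let $\Pi$ be the Vandermonde polynomial $\kappa_w|_{h=0}$. The operator $\Pi^{-1}\sum_{g\in\Sy}\operatorname{sgn}(g)\,g$ belongs to the nil-Hecke algebra. It sends $F^{w,f}$ to an element of $M^\chi(R)$ which is congruent to $\sum_g g\cdot f$ modulo $h$. Therefore $M^\chi(R)/hM^\chi(R)$ is the entire $\chi$-isotypic part of $\Lambda/h\Lambda$. It is the completion of $S^n(\CC^N[u])$ if $\ep=1$, and of $\bigwedge^n(\CC^N[u])$ if $\ep=-1$.

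This isotypic part is a direct summand of a free $\CC[[u]]^\Sy$-module, so it is free. As $M^\chi(R)$ is finitely generated and has no $h$-torsion, it is free over $O^\Sy$. By \eqref{morita}, the module $\Mh(R)$ is free. Hence the pair is concordant.

By Theorem \ref{segre}, we have $M(R\ot R')=M^\chi(R)\ot_{O^\Sy}M^\chi(R')$. Modulo $h$, it is spanned by the products of two $\chi$-symmetric tensors. The annihilator of these products consists of the relations satisfied by the series $\psi_i(u)\psi'_j(u)$, so Lemma \ref{dual} gives the classical limit. Finally, the character of a tensor product of two free graded $\CC[u]^\Sy$-modules is $(\qq)_n$ times the product of their characters. This gives \eqref{charA}.
\end{proof}

\begin{kor}
The algebra $V(R^+)$ of \cite{BK} quantizes the reduced arc space of $N\times N$ matrices of rank at most one. The algebra $V(R^-)$ of \cite{BK} and the trigonometric algebra $V(R)$ of \cite{BBK} quantize the Feigin--Stoyanovsky type subspace \cite{P} of the basic $\widehat{\mathfrak{sl}}_{2N}$-module associated with the middle fundamental weight. The vertex operators of all three algebras are regular.
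\end{kor}

\begin{proof}
A matrix of rank at most one over $\CC[[u]]$ is a column times a row. In the fermionic realization of the basic module, the currents of the off-diagonal $N\times N$ block are the products $\psi_i(u)\psi'_j(u)$ of mutually anticommuting fields.
\end{proof}

\subsection{Elliptic case}\label{sub52}

We use the notation of \cite[Sect.~2.2]{BBK}. Thus $N=2$, $q=e^{h/2}$, the nome $p$ is a positive multiple of $h^{2b}$ with $b\geqslant1$, and $R^*$ is obtained from $R$ by replacing $p$ with $pq^{-2c}$. Put $\varphi(u)=f(e^{2u})$, where $f$ is the normalizing series of \cite{BBK}. It belongs to $\CC((u))[[h]]$, is congruent to $1$ modulo $h$, and satisfies
\begin{equation}\label{feq}
\varphi(u)\,\varphi(u+h/2)=\frac{1-e^{2u}}{1-e^{2u+h}} ;
\end{equation}
see the proof of \cite[Lemma 7.2]{BBK}. Define
$$R^\circ(u)=q^{1/2}\varphi(u)R(e^u),\qquad R^{\circ*}(u)=q^{1/2}\varphi(u)R^*(e^u).$$
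With $z=e^u$, the entries of the eight-vertex matrix $R^\circ$ are given by
$$
a\pm d=\frac{\alpha(\pm z^{-1})}{\alpha(\pm z)},\qquad b\pm c=\frac{q\pm z}{1\pm qz}\,\frac{\beta(\pm z^{-1})}{\beta(\pm z)} .
$$
The series $\alpha(\pm e^{\pm u})$ and $\beta(\pm e^{\pm u})$ lie in $1+h\CC[[u,h]]$. From these formulas we see that $R^\circ$ and $R^{\circ*}$ are unitary, are congruent to $1$ modulo $h$, and have type $(h/2,1)$.

\begin{thm}\label{collapse}
In the elliptic algebra $V(R)$ of \cite{BBK}, we have $L_1^+(u)L_2^+(v)=0$. Consequently, $\operatorname{qdet}L^+(u)=0$, and every elliptic FRT-operator satisfies $\mathcal L_1(x)\mathcal L_2(y)=0$.

If $R$ and $R^*$ are replaced by $R^\circ$ and $R^{\circ*}$, the resulting quantum vertex algebra quantizes the reduced arc space of $2\times2$ matrices of rank at most one. Its character is given by \eqref{charA} with $\ep=1$.
\end{thm}

\begin{proof}
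Put $\gamma(x)=\varphi(x)/\varphi(-x)$. We first show that $\gamma$ does not lie in the fraction field $\mathbb K$ of $\CC[[x,h]]$. By \eqref{feq} at $u=x$ and at $u=-x-h/2$,
\begin{equation}\label{gg}
\gamma(x)\,\gamma(x+h/2)=\frac{(1-e^{2x})(1-e^{-2x})}{(1-e^{2x+h})(1-e^{-2x-h})}=\text{unit}\cdot\frac{x^2}{(x+h/2)^2}.
\end{equation}
For $\rho\in\mathbb K^\times$, let $\nu(\rho)=\sum_{k\in\ZZ}(-1)^k\operatorname{ord}_{x+kh/2}\rho$, which is a finite sum. The map $\nu$ is a homomorphism, and it changes sign under the shift $x\mapsto x+h/2$. If $\gamma$ were in $\mathbb K$, then $\nu$ would vanish on the left-hand side of \eqref{gg}. On the right-hand side it equals $4$. Hence $\gamma\notin\mathbb K$.

Let $\lambda$ be a $\CC[[h]]$-linear functional on $V(R)$, and put $x=u-v$. The matrices
$$F=\lambda\big(L_1^+(u)L_2^+(v)\big),\qquad F'=\lambda\big(L_2^+(v)L_1^+(u)\big)$$
have entries in $\CC[[x,v,h]]$. The relation \eqref{frt} gives
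$$
\gamma(x)\,R^\circ_{21}(-x)\,F=F'\,R^{\circ*}(x).
$$
Suppose that $F\neq0$, and choose a power of $v$ whose coefficient in $F$ is nonzero. The two $R$-matrices are invertible over $\mathbb K$. Comparing the coefficients of this power of $v$, we express $\gamma$ as a quotient of two elements of $\mathbb K$, which is a contradiction. So $F=0$ for every $\lambda$. As $V(R)$ is topologically free, $L_1^+(u)L_2^+(v)=0$.

The quantum determinant is quadratic in the generators, so it vanishes. By \cite[Thm.~6.5]{BBK}, an FRT-operator defines a module map which sends $L_1^+(u_1)L_2^+(u_2)$ to $R(x/y)\mathcal L_1(x)\mathcal L_2(y)$, evaluated at $x=z^{1/2}e^{u_1}$ and $y=z^{1/2}e^{u_2}$. This evaluation is injective and the $R$-matrix is invertible, so $\mathcal L_1(x)\mathcal L_2(y)=0$. The last two assertions are Theorem \ref{typeA} for the pair $(R^\circ,(R^{\circ*})^t)$.
\end{proof}

\begin{rem}
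Theorem \ref{collapse} concerns the relation \eqref{frt}, in which the scalar factors on the two sides have opposite arguments. It says nothing against the elliptic quantum algebra itself, or against the different construction of Bagnoli, Jing and Ko\v{z}i\'c \cite{BJK}.
\end{rem}

\end{document}
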